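\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\bo}{{\rm O}}
\newcommand{\ev}[2]{\lambda_{#1}^{(#2)}}

\begin{document}

\title[The growth of polyharmonic eigenvalues]{An elementary proof of the
growth estimates for polyharmonic eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimates of Buoso and Freitas for the growth of
Dirichlet polyharmonic eigenvalues with the order of the operator, both on the
ball and on bounded domains, where we restore two scaling factors missing from
the original statement. In terms of the squared radius, the problem on the ball
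reduces to a one-dimensional inequality, which follows from Taylor's formula
and the Cauchy--Schwarz inequality. The resulting lower bound improves on
theirs, and determines the leading constant for the first eigenvalue of the
ball in every dimension.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be a bounded domain, and let
$1\le t\le m$ be integers. We are concerned with the eigenvalues
$0<\ev{1}{m,t}(\Omega)\le\ev{2}{m,t}(\Omega)\le\cdots$ of the Dirichlet problem
\begin{equation}\label{problem}
(-\Delta)^m u=\lambda(-\Delta)^{m-t}u,\qquad u\in H^m_0(\Omega).
\end{equation}
The fixed membrane, the clamped plate and the buckled plate correspond to
$(m,t)=(1,1)$, $(2,2)$ and $(2,1)$. We abbreviate $\ev{k}{m,m}$ to $\ev{k}{m}$,
and write $\B$ for the unit ball.

Buoso and Freitas~\cite{BF} studied how a given eigenvalue grows as
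$m\to\infty$, with either $t$ or $h=m-t$ held fixed. Our purpose is to give a
simpler proof of their main theorem, including the explicit bounds for the ball
on which it rests. Below, $f=\Theta(g)$ means that $f/g$ stays between two
positive constants for large $m$.

\begin{thmx}[Growth on bounded domains]\label{general}
Let $k\in\mathbb N$, and choose $r,R>0$ such that $\Omega$ contains $k$
disjoint balls of radius $r$ and lies in a ball of radius $R$.
\begin{itemize}
\item[i.] If $t$ is fixed, then $\ev{k}{m,t}(\Omega)=\Theta(m^{2t})$ as
$m\to\infty$.
\item[ii.] If $h\ge0$ is fixed, then for every $m>h$ we have
$\ev{1}{m-h}(\Omega)\le\ev{k}{m,m-h}(\Omega)$, and both quotients
\[
\frac{\ev{1}{m-h}(\Omega)}{(2m/e)^{2m}\,m^{d/2-2h}}
\qquad\text{and}\qquad
\frac{\ev{k}{m,m-h}(\Omega)}{(2m/e)^{2m}\,m^{d/2-h}}
\]
lie between $cR^{-2(m-h)}$ and $Cr^{-2(m-h)}$, where $c,C>0$ depend only on $d$
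and $h$.
\end{itemize}
\end{thmx}

\begin{remark}\label{radii}
The statement in the introduction of~\cite{BF} omits the powers of $r$ and $R$,
although they appear in its proof~\cite[Section~3.3]{BF}. Without them it is
false: replacing $\Omega$ by $\varrho\Omega$ multiplies both quotients by
$\varrho^{-2(m-h)}$. Theorem~\ref{general} is the statement established by that
proof, with the lower bound for the second quotient improved by a factor of
order $m^h$. For $\Omega=\B$ and $k=1$ we may take $r=R=1$, and the printed
form is recovered.
\end{remark}

Both regimes follow from one estimate on the ball. With
$(a)_n=a(a+1)\cdots(a+n-1)$ and $(a)_0=1$, set
\[
L_t(a)=4^t\,\frac{t!\,(t-1)!}{(2t-2)!}\,(a)_{2t-1},
\qquad
U_t(a)=4^t\,\frac{(t!)^2}{(2t)!}\,\frac{(a)_{2t+1}}{a+t}.
\]

\begin{thmx}[Two-sided estimate on the ball]\label{ball}
For $1\le t\le m$ and $a=m-t+d/2$,
\[
\max\left\{L_t(a),\,(a)_t^2\right\}\le\ev{1}{m,t}(\B)\le U_t(a).
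\]
\end{thmx}

Since
\[
L_t(a)=4^t\,t!\,(a)_t\,\frac{(a+t)_{t-1}}{(t)_{t-1}}\ge4^t\,t!\,(a)_t,
\]
the case $t=m$ contains the bounds of~\cite{BF}, namely,
\begin{equation}\label{BFbounds}
4^m\,\frac{m!\,\Gamma(m+d/2)}{\Gamma(d/2)}\le\ev{1}{m}(\B)
\le4^m\,\frac{(m!)^2\,\Gamma(2m+1+d/2)}{(m+d/2)\,\Gamma(d/2)\,(2m)!}.
\end{equation}
The ratio of the two bounds in~\eqref{BFbounds} tends to $2^{d/2}$, whereas
\begin{equation}\label{ratio}
\frac{U_t(a)}{L_t(a)}=\frac{(a+2t-1)(a+2t)}{2(2t-1)(a+t)}
=1+\frac{a(a+1)}{2(2t-1)(a+t)}.
\end{equation}
We therefore obtain the leading constant with no further work. This also
confirms the order of growth which was suggested, but left open, in~\cite{BF}
for $h\ge1$.

\begin{corx}\label{asympt}
For fixed $h\ge0$, as $m\to\infty$,
\[
\ev{1}{m,m-h}(\B)=\frac{2\pi}{\Gamma(h+d/2)}\left(\frac{2m}{e}\right)^{2m}
(2m)^{d/2-h}\left(1+\bo(m^{-1})\right).
\]
In particular, we have the two-term expansion of~\cite{BF},
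\[
\left[\ev{1}{m}(\B)\right]^{1/(2m)}=\frac{2m}{e}+\frac{d}{2e}\log m+\bo(1).
\]
\end{corx}

\begin{remark}
In~\cite{BF}, the lower bound in~\eqref{BFbounds} comes from an eigenvalue
problem with the singular weight $(1-|x|^2)^{-m}$. Its ground state is
identified through the positivity preserving property of the ball and a
Krein--Rutman argument. The upper bound uses a hypergeometric summation, and
the case of fixed $t$ uses an interpolation inequality, the reduction of a
Bessel determinant and the asymptotics of Bessel zeros.

The same weighted problem had been diagonalised for $(-\Delta)^{\alpha/2}$, by
means of Jacobi polynomials, by Dyda, Kuznetsov and Kwa\'snicki. The first
bounds in~\cite[Theorem~1]{DKK} become~\eqref{BFbounds} on putting $\alpha=2m$.
That theorem is stated for $\alpha\le2$, and its authors remark that the
estimates hold for all $\alpha>0$.

None of these tools is needed here, and we solve no eigenvalue problem. We do
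keep the test function and the inclusion argument of~\cite{BF}, the latter
attributed there to P\'olya. As in~\cite{DKK}, we work with polynomial
multiples of a power of $1-|x|^2$, split according to harmonic polynomials.
\end{remark}

\begin{remark}
For $d=1$ and $h=0$, Corollary~\ref{asympt} is known. B\"ottcher and
Widom~\cite{BW} proved it with relative error $\bo(m^{-1/2})$ by an asymptotic
analysis of the Green kernel, and already used the same test function.
Kalyabin~\cite{K} obtained the error $\bo(m^{-1})$ from sharp pointwise
estimates in $H^m_0(-1,1)$. Our lower bound shares with his work the idea of
passing through a pointwise estimate. What makes that estimate immediate here
is the variable $s=|x|^2$: each energy then involves a single derivative of the
radial profile, and all boundary conditions are imposed at one endpoint. The
operator identity~\eqref{power} behind this is classical in the theory of
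Bessel functions. For a related description of radial Sobolev norms, up to
equivalence, see~\cite{O}.
\end{remark}

Section~\ref{sec:general} contains two comparisons valid on any bounded domain,
and Section~\ref{sec:growth} the proofs of the results above. The change of
variable is carried out in Appendix~\ref{app}.

\section{General comparison inequalities}\label{sec:general}

For $u\in H^m_0(\Omega)$ and $0\le j\le m$, let
\[
E_j(u)=\sum_{i_1,\dots,i_j=1}^d\int_\Omega
(\partial_{i_1}\cdots\partial_{i_j}u)^2\,dx,
\]
so that $E_0(u)=\int_\Omega u^2\,dx$. The eigenvalues of~\eqref{problem} are
given by the min-max formula
\begin{equation}\label{minmax}
\ev{k}{m,t}(\Omega)=\min_{\substack{V\subset H^m_0(\Omega)\\ \dim V=k}}\
\max_{0\ne u\in V}\frac{E_m(u)}{E_{m-t}(u)}.
\end{equation}

\begin{lem}\label{compare}
With $k$, $r$ and $R$ as in Theorem~\ref{general}, we have
\begin{gather}
R^{-2t}\,\ev{1}{m,t}(\B)\le\ev{1}{m,t}(\Omega)\le\ev{k}{m,t}(\Omega)
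\le r^{-2t}\,\ev{1}{m,t}(\B),\label{inclusion}\\
\ev{1}{t}(\Omega)\le\ev{1}{m,t}(\Omega).\label{order}
\end{gather}
\end{lem}

\begin{proof}
A dilation by $\varrho$ multiplies the quotient in~\eqref{minmax} by
$\varrho^{-2t}$. Extension by zero to the ball of radius $R$ then gives the
first inequality in~\eqref{inclusion}. For the last one, let $V$ be spanned by
first eigenfunctions of the $k$ disjoint balls, one for each ball.

If $u\in H^m_0(\Omega)$, each derivative
$v=\partial_{i_1}\cdots\partial_{i_{m-t}}u$ lies in $H^t_0(\Omega)$, and so
$E_t(v)\ge\ev{1}{t}(\Omega)E_0(v)$. Summing over the indices gives
$E_m(u)\ge\ev{1}{t}(\Omega)E_{m-t}(u)$, which is~\eqref{order}.
\end{proof}

\section{Growth in the order of the operator}\label{sec:growth}

Throughout this section $h=m-t$ and $a=h+d/2$. By Lemma~\ref{energy}, a dense
subspace of $H^m_0(\B)$ is formed by the finite sums
$u=\sum_i g_i(|x|^2)P_i(x)$, where the $P_i$ are homogeneous harmonic
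polynomials of degrees $\ell_i\ge0$, orthonormal on $\partial\B$, and the
$g_i(s)$ are polynomials divisible by $(1-s)^m$. The same lemma, with $j=m$ and
$j=h$, gives for such $u\neq0$
\begin{equation}\label{quotient}
\frac{E_m(u)}{E_h(u)}=
\frac{\displaystyle\sum_i4^t\int_0^1s^{a+\ell_i+t-1}f_i^{(t)}(s)^2\,ds}
{\displaystyle\sum_i\int_0^1s^{a+\ell_i-1}f_i(s)^2\,ds},
\qquad f_i=g_i^{(h)}.
\end{equation}
Note that each $f_i$ is divisible by $(1-s)^t$. The only integral we need to
evaluate is Euler's beta integral,
\begin{equation}\label{beta}
\int_0^ys^{b-1}(y-s)^n\,ds=\frac{n!}{(b)_{n+1}}\,y^{b+n},
\qquad b,y>0,\quad n\in\mathbb N_0.
\end{equation}

\subsection{The upper bound}

Take $u=(1-|x|^2)^m$. Each sum in~\eqref{quotient} then has a single term, with
$\ell=0$ and $f$ a nonzero constant multiple of $(1-s)^t$. By~\eqref{beta},
\begin{equation}\label{upper}
\ev{1}{m,t}(\B)\le
\frac{4^t(t!)^2\int_0^1s^{a+t-1}\,ds}{\int_0^1s^{a-1}(1-s)^{2t}\,ds}=U_t(a).
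\end{equation}

\subsection{The lower bounds}

\begin{lem}\label{oned}
If $b>0$ and $f$ is a polynomial divisible by $(1-s)^t$, then
\[
4^t\int_0^1s^{b+t-1}f^{(t)}(s)^2\,ds\ge
\max\left\{L_t(b),\,(b)_t^2\right\}\int_0^1s^{b-1}f(s)^2\,ds.
\]
\end{lem}

\begin{proof}
Write $I=\int_0^1y^{b+t-1}f^{(t)}(y)^2\,dy$. For $0<s<1$, Taylor's formula at
the point $1$ and the Cauchy--Schwarz inequality give
\[
f(s)^2=\left(\int_s^1\frac{(y-s)^{t-1}}{(t-1)!}\,f^{(t)}(y)\,dy\right)^2
\le\frac{I}{((t-1)!)^2}\int_s^1\frac{(y-s)^{2t-2}}{y^{b+t-1}}\,dy.
\]
Multiply by $s^{b-1}$, integrate, and exchange the order of integration.
By~\eqref{beta},
\[
\int_0^1s^{b-1}f^2\,ds\le
\frac{I}{((t-1)!)^2}\,\frac{(2t-2)!}{(b)_{2t-1}}\int_0^1y^{t-1}\,dy
=\frac{4^tI}{L_t(b)}.
\]

The second constant comes from the usual proof of Hardy's inequality. Since
$f(1)=0$ and $s^b\le s^{b-1}$,
\[
b\int_0^1s^{b-1}f^2\,ds=-2\int_0^1s^bff'\,ds
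\le2\left(\int_0^1s^{b-1}f^2\,ds\right)^{1/2}
\left(\int_0^1s^b(f')^2\,ds\right)^{1/2}.
\]
Hence $b^2\int_0^1s^{b-1}f^2\,ds\le4\int_0^1s^b(f')^2\,ds$. Applying this to
$f^{(p)}$ with $b+p$ in place of $b$, for $p=0,\dots,t-1$ in turn, gives
$(b)_t^2\int_0^1s^{b-1}f^2\,ds\le4^tI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ball}]
Apply Lemma~\ref{oned} to each term in the numerator of~\eqref{quotient}, with
$b=a+\ell_i$. As $L_t(b)$ and $(b)_t^2$ increase with $b$, we find that
$E_m(u)\ge\max\{L_t(a),(a)_t^2\}E_h(u)$ on a dense subspace of $H^m_0(\B)$, and
hence on the whole space. The upper bound is~\eqref{upper}.
\end{proof}

\subsection{Asymptotic estimates: the ball and general domains}

\begin{proof}[Proof of Corollary~\ref{asympt}]
Here $a$ is fixed and $t=m-h\to\infty$. By Theorem~\ref{ball}
and~\eqref{ratio}, $\ev{1}{m,t}(\B)=U_t(a)(1+\bo(t^{-2}))$. Stirling's formula
gives
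\[
U_t(a)=\frac{4^t(t!)^2}{(a+t)\,\Gamma(a)}\,
\frac{\Gamma(2t+1+a)}{\Gamma(2t+1)}
=\frac{2\pi}{\Gamma(a)}\left(\frac{2t}{e}\right)^{2t}(2t)^a
\left(1+\bo(t^{-1})\right).
\]
The first claim now follows from $a=h+d/2$ and
\begin{equation}\label{shift}
\left(\frac{2(m-h)}{e}\right)^{2(m-h)}
=\left(\frac{2m}{e}\right)^{2m}(2m)^{-2h}\left(1+\bo(m^{-1})\right).
\end{equation}
For $h=0$, the $(2m)^{\rm th}$ root of the eigenvalue is therefore
$\frac{2m}{e}\exp\left(\frac{d\log m}{4m}+\bo(m^{-1})\right)$, which gives the
second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The inequality between the two eigenvalues in~ii.\ follows from~\eqref{order}.
For the remaining assertions, \eqref{inclusion} reduces matters to $\Omega=\B$,
$k=1$ and $r=R=1$.

If $t$ is fixed, then $(a)_t^2$ and $U_t(a)$ are polynomials of degree $2t$ in
$a=m-t+d/2$ with positive leading coefficients. Thus i.\ follows from
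Theorem~\ref{ball}.

If $h$ is fixed, the second quotient in~ii.\ has a finite positive limit by
Corollary~\ref{asympt}. So does the first, by~\eqref{shift} and the same
corollary with $(m-h,0)$ in place of $(m,h)$. Both quotients are positive for
every $m>h$, so they lie between positive constants depending only on $d$
and~$h$.
\end{proof}

\appendix

\section{The energy on the ball}\label{app}

We use two textbook facts~\cite[Chapter~5]{ABR}. Every polynomial on
$\mathbb R^d$ is a finite sum of terms $|x|^{2n}P(x)$, with $P$ a homogeneous
harmonic polynomial. Moreover, homogeneous harmonic polynomials of different
degrees are orthogonal in $L^2(\partial\B)$.

We may thus fix a basis $(P_i)$ of the harmonic polynomials which is
orthonormal in $L^2(\partial\B)$, with $P_i$ homogeneous of degree $\ell_i$.
When $d=1$, the set $\partial\B=\{\pm1\}$ carries the counting measure, the
basis is $1/\sqrt2$, $x/\sqrt2$, and the two facts amount to the splitting into
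even and odd parts.

\begin{lem}\label{energy}
The finite sums $u(x)=\sum_ig_i(|x|^2)P_i(x)$, where each $g_i(s)$ is a
polynomial divisible by $(1-s)^m$, form a dense subspace of $H^m_0(\B)$. For
such a sum and $0\le j\le m$,
\begin{equation}\label{energyformula}
E_j(u)=\frac{4^j}{2}\sum_i\int_0^1s^{j+\ell_i+d/2-1}\,g_i^{(j)}(s)^2\,ds.
\end{equation}
\end{lem}

\begin{proof}
These sums are exactly the functions $(1-|x|^2)^mq(x)$ with $q$ a polynomial.
They belong to $H^m_0(\B)$, since their derivatives of order less than $m$
vanish on $\partial\B$. Given $\phi\in C_c^\infty(\B)$, the Weierstrass theorem
provides polynomials $q_n$ converging to $(1-|x|^2)^{-m}\phi$ in
$C^m(\overline\B)$. Then $(1-|x|^2)^mq_n\to\phi$ in $H^m(\B)$, which proves
density.

Let $P$ be a homogeneous harmonic polynomial of degree $\ell$, and put
$\kappa=\ell+d/2$ and $s=|x|^2$. From $\Delta P=0$ and
$x\cdot\nabla P=\ell P$ we get $\Delta(s^nP)=4n(n+\kappa-1)s^{n-1}P$.
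Consequently, for every polynomial $g$,
\begin{equation}\label{power}
\Delta^j\bigl(g(s)P\bigr)
=4^js^{1-\kappa}\left(s^{j+\kappa-1}g^{(j)}(s)\right)^{(j)}P,
\end{equation}
because for $g=s^n$ both sides equal
$4^js^{n-j}P\prod_{p=0}^{j-1}(n-p)(n+\kappa-1-p)$.

Integration by parts gives $E_j(u)=\int_\B u\,(-\Delta)^ju\,dx$. We
insert~\eqref{power} and pass to polar coordinates $x=\sqrt s\,\theta$, in
which $dx=\frac12s^{d/2-1}\,ds\,d\theta$ and
$P_i(x)=s^{\ell_i/2}P_i(\theta)$. With $\kappa_i=\ell_i+d/2$, orthonormality
yields
\[
E_j(u)=\frac{4^j}{2}\sum_i(-1)^j\int_0^1g_i
\left(s^{j+\kappa_i-1}g_i^{(j)}\right)^{(j)}ds.
\]
Now integrate by parts $j$ times. Up to sign, the boundary terms are
\[
g_i^{(p)}\left(s^{j+\kappa_i-1}g_i^{(j)}\right)^{(j-1-p)},\qquad0\le p<j.
\]
They vanish at $s=1$ because $p<m$, and at $s=0$ because they are
$\bo(s^{\kappa_i+p})$ with $\kappa_i>0$. This proves~\eqref{energyformula}.
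\end{proof}

\end{document}
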